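\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\vN}{\mathsf N}\newcommand{\vS}{\mathsf S}
\newcommand{\vT}{\mathsf T}\newcommand{\vW}{\mathsf W}
\newcommand{\vA}{\mathsf A}\newcommand{\vC}{\mathsf C}
\newcommand{\vP}{\mathsf P}\newcommand{\vD}{\mathsf D}
\newcommand{\vE}{\mathsf E}
\newcommand{\vn}{\mathsf n}\newcommand{\vs}{\mathsf s}
\newcommand{\va}{\mathsf a}\newcommand{\vc}{\mathsf c}
\newcommand{\vd}{\mathsf d}
\newcommand{\cK}{\mathcal K}\newcommand{\cL}{\mathcal L}
\newcommand{\cV}{\mathcal V}\newcommand{\cS}{\mathcal S}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\fn}[1]{\langle #1,\cdot\rangle}
\newcommand{\tr}[1]{(\!(#1)\!)}
\newcommand{\hf}{\tfrac12}
\newcommand{\bp}{\mathbf p}

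\begin{document}

\title{On excluded minors and the bunkbed conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study edge percolation on $G\times K_2$, where $G$ is a finite graph. The bunkbed conjecture, now known to fail in general, says that $(u,0)$ is connected to $(v,0)$ with at least the probability with which it is connected to $(v,1)$. We prove it, with arbitrary edge probabilities, for all graphs that do not have the wheel $W_4$ as a minor. This includes all outerplanar and all series-parallel graphs.

We also show that this is the end of the range. For every $0<p<1$ and every $3$-connected graph $H$ other than $K_4$ and $W_4$, there is a planar counterexample with no $H$ minor. There is also a counterexample which becomes outerplanar when a single edge is deleted.
\end{abstract}

\maketitle

\section{Introduction}\label{S:Intro}

This paper asks which excluded minors force the bunkbed inequality. For a finite graph $G$, the \emph{bunkbed graph} $\tilde G=G\times K_2$ has two copies $x_0,x_1$ of each vertex $x$, joined by a \emph{vertical} edge, and two \emph{horizontal} copies of each edge. We use three models from Linusson \cite{L}. Let $0\le p\le1$, $T\subseteq V(G)$ and $\bp=(p_e)\in[0,1]^{E(G)}$.

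\medskip
\noindent\textbf{Model $E_1^p$:} The edges of $\tilde G$ are kept independently, each with probability $p$.

\smallskip
\noindent\textbf{Model $E_2^{\bp,T}$:} The vertical edges at $T$ are kept and the others are removed. The horizontal edges are kept independently, each copy of $e$ with probability $p_e$.

\smallskip
\noindent\textbf{Model $E_3^{T}$:} The vertical edges are as in $E_2^{\bp,T}$. For each edge of $G$ an independent fair coin selects the one copy that is kept.
\medskip

We write $BBC_1^p(G)$, $BBC_2^{\bp,T}(G)$ and $BBC_3^T(G)$ for the statement that, in the respective model,
\begin{equation}\label{eq:BBC}
P(u_0\leftrightarrow v_0)\ge P(u_0\leftrightarrow v_1)\qquad\text{for all }u,v\in V(G).
\end{equation}

The conjecture that this always holds goes back to Kasteleyn, see \cite[Remark 5]{vdBK}. The main theorem of \cite{L} asserted all three statements for outerplanar graphs. Its proof contained an error, and the claim was withdrawn in \cite{L2}. To our knowledge the outerplanar case has been open since then. The closest result is that of Denart \cite{De}, who proved $BBC_2^{\bp,T}$ for cactus graphs, so that every counterexample has $K_4$ minus an edge as a minor. For forests and for gluing at a vertex see also \cite{MP,DJP}, and for a forest measure on outerplanar graphs with $|T|\le2$ see \cite{ALR}. With constant $p$ the inequality is known for wheels \cite{Le}, complete graphs \cite{vHL} and complete bipartite graphs \cite{Ri}, and for any fixed graph when $p$ is close to $1$ \cite{HKN}. On the other hand, Hollom \cite{Ho} disproved the hypergraph version, and Gladkov, Pak and Zimin \cite{GPZ} turned his example into a planar counterexample to the conjecture itself.

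Let $W_4$ be the wheel with four spokes, that is, a $4$-cycle together with a vertex adjacent to all of it.

\begin{theorem}\label{T:main}
If $G$ has no $W_4$ minor, then $BBC_1^p(G)$, $BBC_2^{\bp,T}(G)$ and $BBC_3^T(G)$ are true for all $p$, $\bp$ and $T$. In particular they are true for outerplanar graphs, and for all graphs of treewidth at most two.
\end{theorem}

\begin{theorem}\label{T:counter}
For every $0<p<1$, the statement $BBC_1^p(G)$ is false for
\begin{enumerate}
\item[(a)] a planar graph $G$ of treewidth three whose only $3$-connected minors are $K_4$ and $W_4$;
\item[(b)] a planar graph $G$ which becomes outerplanar when one edge is deleted.
\end{enumerate}
\end{theorem}

Since $K_4$ is a minor of $W_4$, the two theorems give a complete answer for $3$-connected excluded minors.

\begin{corollary}\label{C:class}
Let $H$ be a $3$-connected graph and $0<p<1$. Then $BBC_1^p(G)$ is true for all graphs $G$ with no $H$ minor if and only if $H=K_4$ or $H=W_4$.
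\end{corollary}

This classifies classes of graphs and not individual graphs. Complete graphs, for instance, satisfy $BBC_1^p$.

In Section \ref{S:Gen} we generalize the three models and express the difference in \eqref{eq:BBC} by transfer matrices on a space of dimension eight. In Section \ref{S:SP} an invariant cone settles the series-parallel case. Section \ref{S:W4} enlarges the cone to prove Theorem \ref{T:main}. Section \ref{S:Counter} contains the counterexamples.

\section{Generalizations and tools}\label{S:Gen}

\subsection*{Links}
When writing partitions we abbreviate $x_0,x_1$ to $x,x'$, and we list only the blocks that are not singletons. The product of two partitions is their join, and $1$ is the partition into singletons. We work with formal linear combinations of partitions. To \emph{forget} $x$ is to erase $x$ and $x'$ from all blocks. The \emph{flip} at $x$ interchanges $x$ and $x'$. A combination is \emph{even} or \emph{odd} at $x$ if this flip multiplies it by $1$ or by $-1$. A combination that is odd at $x$ vanishes when $x$ is forgotten, and also when it is multiplied by the \emph{post} $\pi_x=[xx']$.

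A \emph{link} on $xy$ is a probability distribution on the partitions of $\{x,x',y,y'\}$ that is invariant under flipping $x$ and $y$ together. It is \emph{positive} if $[xy]$ is at least as likely as $[xy']$, and $[xy][x'y']$ is at least as likely as $[xy'][x'y]$.

\medskip
\noindent\textbf{Model $E^{\rm link}$:} Every edge of $G$ carries a positive link, and the links are sampled independently. Two vertices of $\tilde G$ are connected if they lie in the same block of the join.
\medskip

Put $\varepsilon=[xy]+[x'y']$ and $\kappa=[xy][x'y']$, and let $\tilde\varepsilon,\tilde\kappa$ be their flips at $y$. Define
\[
\varphi=\varepsilon+\tilde\varepsilon,\qquad \bar\varphi=\kappa+\tilde\kappa,\qquad
\psi=\varepsilon-\tilde\varepsilon,\qquad \bar\psi=\kappa-\tilde\kappa .
\]
The \emph{even elements} are $1,\varphi,\bar\varphi$ and their products with posts. The \emph{odd elements} are $\psi$ and $\bar\psi$. They are even, respectively odd, at both ends. Going through the $15$ partitions of four points shows the following. Every link is a nonnegative combination of even elements plus a combination of $\psi$ and $\bar\psi$, its \emph{odd part}. It is positive exactly when the two coefficients of its odd part are nonnegative. In that case it is also a nonnegative combination of $\varepsilon$, $\kappa$ and even elements.

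Links are connected in \emph{parallel} by multiplying them, and in \emph{series} by multiplying them and forgetting the middle vertex.

\begin{lemma}\label{L:sp}
A series connection of two elements is a nonnegative combination of elements. So is a parallel connection, unless both elements are odd. Series and parallel connections of positive links are positive links.
\end{lemma}

\begin{proof}
Two even elements give a combination that has nonnegative coefficients and is even at both ends, hence a nonnegative combination of even elements. In series, an even and an odd element give $0$, while $(\psi,\psi)$, $(\psi,\bar\psi)$, $(\bar\psi,\bar\psi)$ give $2\psi$, $2\psi$, $2\bar\psi$. In parallel, posts annihilate odd elements, and
\[
\varphi\psi=\psi+2\bar\psi,\qquad \bar\varphi\psi=\varphi\bar\psi=2\bar\psi,\qquad \bar\varphi\bar\psi=\bar\psi .
\]
For the last statement only the odd part matters, and two odd elements in parallel do not contribute to it.
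\end{proof}

An edge is the positive link $(1-p_e)^2+p_e(1-p_e)\varepsilon+p_e^2\kappa$ in $E_2^{\bp,T}$, and $\varepsilon/2$ in $E_3^T$. A vertical edge at $x$, random or not, is a positive link on any edge at $x$. So it suffices to prove \eqref{eq:BBC} in $E^{\rm link}$. We may add edges freely by giving them the link $1$.

\subsection*{States}
We process the graph from $u$ to $v$ and keep track of two vertices at a time. An extra point $*$ marks the starting vertex. We begin with $\frac12([*u]-[*u'])$, multiply by the links one after another, and forget the vertices that are no longer needed. The result at a pair $\{x,y\}$ is the \emph{state}. Each link is the sum of a part that is even at both ends and a part that is odd at both ends. Hence the state has two components, one odd at $x$ and even at $y$, the other odd at $y$ and even at $x$.

Call the odd vertex of a component $o$ and the even vertex $e$. We identify the component with its class in the space $\cV$ spanned by the partitions of $\{*,o,o',e,e'\}$, modulo the relations that the flip at $e$ acts as $1$ and the flip at $o$ as $-1$. A basis of $\cV$ is
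\begin{align*}
\vN&=[*o],& \vS&=[*o][o'e],& \vT&=[*o][ee'],& \vW&=[*o][o'ee'],\\
\vA&=[*oe],& \vC&=[*oe][o'e'],& \vP&=[*oee'],& \vD&=[*e][o'e'].
\end{align*}
Every other partition is either a flip of one of these or zero in $\cV$. For partitions $\alpha,\beta$, whose stars are regarded as different points, put
\[
\ip\alpha\beta=\hf\sum_g \operatorname{sgn}(g)\,\mathbf 1(\text{the two stars are joined in }\alpha\cdot g\beta).
\]
Here $g$ runs over the four combinations of flips, and $\operatorname{sgn}(g)=-1$ when $g$ flips $o$. This is a symmetric bilinear form on $\cV$. The initial state is $\vN$. If $\xi$ is the component of the final state that is odd at $v$, then the symmetry between the two layers gives
\begin{equation}\label{eq:diff}
P(u_0\leftrightarrow v_0)-P(u_0\leftrightarrow v_1)=\ip\vN\xi .
\end{equation}
It is immediate from the definition of the form that running through a piece of the graph in the opposite direction replaces its operator by the adjoint, which we denote by ${}^*$.

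We use the following two operations on states.

\medskip
\noindent\textbf{Edge operation:} Multiply by an element on the current pair. The post $\pi_e$ acts as an operator $J$, and $\pi_o$ as $0$. The element $\varphi$ acts as $F$. The element $\psi$ acts as $\Gamma$, and it interchanges the roles of the two vertices. Both $\bar\varphi$ and $\bar\psi$ act as $2\Pi$, where $\Pi=\vC\fn\vC$.

\smallskip
\noindent\textbf{Move operation:} Multiply by an element that joins a current vertex to a new vertex, and forget the former. When $o$ is moved, $\psi$ and $\bar\psi$ act as $2Y$ and $2I$, and even elements as $0$. When $e$ is moved, $\varphi$, $\bar\varphi$ and $1$ act as $2X$, $2I$ and $\Phi=\vN\fn\vN$, posts contribute factors $J$, and odd elements act as $0$.
\medskip

The operators $I,J,X,Y,F,\Gamma,\Pi,\Phi$ are called \emph{elementary}, and their products \emph{words}. They are self-adjoint. Joining partitions gives the following table.
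\[
\begin{array}{c|ccccc}
 &J&X&Y&F&\Gamma\\ \hline
\vN&\vT&2\vN&\vN&2\vS+2\vA&2\vA+2\vD\\
\vS&\vW&\vN+\vS&\vN&\vS+\vW+\vC&\vC+\vP+\vD\\
\vT&\vT&2\vN&\vT&2\vW+2\vP&0\\
\vW&\vW&2\vS&\vT&2\vW&0\\
\vA&\vP&\vN+\vA&\vA&\vA+\vC+\vP&\vA+\vC-\vP\\
\vC&0&\vS+\vA&\vA+\vD&2\vC&2\vC\\
\vP&\vP&2\vA&\vP&2\vP&0\\
\vD&-\vP&0&\vD&\vC-\vP+\vD&\vS-\vW+\vC
\end{array}
\]
The kernel of $J$ has the basis $\vn=\vN-\vT$, $\vs=\vS-\vW$, $\va=\vA-\vP$, $\vc=\vC$, $\vd=\vD+\vP$. From now on
\[
\xi=(\tau,\omega,\gamma;\,n,s,a,c,d)\quad\text{means}\quad
\xi=\tau\vT+\omega\vW+\gamma\vP+n\vn+s\vs+a\va+c\vc+d\vd .
\]
With $\sigma=2\omega+c-s$ and $\delta=2\gamma+c+2d-a$, the table becomes
\begin{equation}\label{eq:ops}
\begin{aligned}
J\xi&=(\tau,\omega,\gamma;\,0,0,0,0,0),\\
X\xi&=(2\tau+s+a)\vN+\sigma\vS+\delta\vA,\\
Y\xi&=(\tau+\omega,\,0,\,\gamma;\ n+s,\,0,\,a+c,\,0,\,c+d),\\
F\xi&=(0,\,2\tau+2\omega,\,2\tau+2\gamma;\ 0,\,2n+s,\,2n+a,\,s+a+2c+d,\,d),\\
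\Gamma\xi&=(0,0,0;\ 0,\,d,\,2n+a,\,s+a+2c+d,\,2n+s).
\end{aligned}
\end{equation}
In these coordinates the form is given by
\begin{equation}\label{eq:form}
\begin{gathered}
\ip\vT\xi=\tau+\omega+\gamma,\qquad \ip\vW\xi=\tau+\gamma,\qquad \ip\vP\xi=\tau+\omega,\\
\ip\vn\xi=c+d,\qquad \ip\vs\xi=\hf(s+c)+d,\qquad \ip\va\xi=\hf(a+c),\\
\ip\vc\xi=n+\hf(s+a+c+d),\qquad \ip\vd\xi=n+s+\hf(c+d).
\end{gathered}
\end{equation}
In particular, two vectors with nonnegative coordinates pair nonnegatively.

\subsection*{Chains}
A \emph{clique tree} is built from a triangle or a $K_4$ by repeatedly gluing a new triangle or $K_4$ along an existing edge. We use two classical facts. A graph with no $K_4$ minor is a subgraph of a clique tree made of triangles, and a graph with no $W_4$ minor is a subgraph of a clique tree. They follow by splitting along cutsets of size at most two, since every $3$-connected graph has a $K_4$ minor and, by Tutte's wheel theorem \cite{Tu}, a $W_4$ minor if it has at least five vertices. See also \cite{DL}.

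Let $G$ be a clique tree. In the tree formed by its cliques, take a path $G_1,\dots,G_m$ with $u\in G_1$ and $v\in G_m$. Choose pairs $V_0\ni u$ in $G_1$ and $V_m\ni v$ in $G_m$, and let $V_i=G_i\cap G_{i+1}$ for $0<i<m$. A leaf clique off this path meets the rest of the graph in one edge. Forgetting its other vertices \emph{collapses} it to a link on that edge. We collapse all cliques off the path, one leaf at a time, and then every $G_i$ with $V_{i-1}=V_i$.

The graph that remains is processed by edge operations on the pairs $V_i$ and by \emph{steps} from $V_{i-1}$ to $V_i$. A step consists of the edges of $G_i$ other than $V_{i-1}$ and $V_i$. It acts on the two components of the state by a $2\times2$ matrix of operators on $\cV$, which we call its \emph{blocks}. A triangle step is a move operation.

\section{Series-parallel graphs}\label{S:SP}

In addition to $\sigma$ and $\delta$, define
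\[
\eta=2a+c-d,\qquad \rho=2\sigma+4\tau+a+d-2n,\qquad \rho'=s+4\tau+a+d-2n .
\]
Let $\cK_0\subset\cV$ be the cone on which the eight coordinates and $\sigma,\delta,\eta,\rho,\rho'$ are all nonnegative. When $n\le2\tau$, the last two conditions follow from the others. The cone contains $\vN,\vS,\vT,\vW,\vA,\vC,\vP$.

\begin{lemma}\label{L:K0}
Every elementary operator maps $\cK_0$ into itself.
\end{lemma}

\begin{proof}
Let $\xi\in\cK_0$. By \eqref{eq:ops} and \eqref{eq:form}, the vectors $J\xi$, $X\xi$, $\Pi\xi$, $\Phi\xi$ are nonnegative combinations of the seven vectors just listed. The vectors $Y\xi$, $F\xi$, $\Gamma\xi$ have nonnegative coordinates. The values of $\sigma,\delta,\eta$ on them, in terms of the values on $\xi$, are as follows.
\[
\begin{array}{c|ccc}
 &\sigma&\delta&\eta\\ \hline
Y\xi&0&\delta&\eta\\
F\xi&\rho+2s&\rho'+\delta+2\gamma+c&4n+s+3a+2c\\
\Gamma\xi&s+a+2c&2n+3s+2c+d&2n+3a+2c+d
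\end{array}
\]
Finally $\rho(Y\xi)=\rho'(Y\xi)=\rho(\xi)$, while $F\xi$ and $\Gamma\xi$ have $n=0$.
\end{proof}

\begin{theorem}\label{T:SP}
If $G$ has no $K_4$ minor, then \eqref{eq:BBC} holds in $E^{\rm link}$.
\end{theorem}

\begin{proof}
We may assume that $G$ is a clique tree made of triangles. By Lemma \ref{L:sp}, collapsing a triangle gives a positive link. The remaining chain is processed by edge and move operations, and all their blocks are nonnegative combinations of words. The initial state $\vN$ lies in $\cK_0$, so by Lemma \ref{L:K0} both components of every state lie in $\cK_0$. Hence \eqref{eq:diff} is nonnegative.
\end{proof}

Outerplanar graphs have no $K_4$ minor, so this proves the statement withdrawn in \cite{L2}.

\section{Graphs with no $W_4$ minor}\label{S:W4}

There are two kinds of $K_4$ step. \emph{Type I} goes from $\{x,y\}$ to $\{x,z\}$. It has an inner vertex $w$ and the edges $xw,yw,wz,yz$. \emph{Type II} goes from $\{x,y\}$ to $\{z,w\}$ and has the edges $xz,yz,yw,xw$. We first compute their blocks, and then find a cone that these preserve.

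\subsection*{The operators of a $K_4$ step}
Let $h=\sum_{i,j,l\in\{0,1\}}[x_iy_jz_l]$. Let $h_{xz}$ be the same sum with the signs $(-1)^{i+l}$, and define $h_{yz}$ and $h_{xy}$ similarly. Multiply by one of these \emph{hyperedges} and forget $y$. Evaluating on the basis shows that $h$, $h_{xz}$, $h_{yz}$ act as $4\Theta$, $4Z$, $4Q$, where
\[
\Theta=\vA\fn\vS+\vS\fn\vA,\qquad Z=\va\fn\vS+\vd\fn\vA,\qquad Q=\vP\fn\vP+\va\fn\vd+\vd\fn\va .
\]
The odd vertex stays at $x$ in the first case, passes from $x$ to $z$ in the second, and passes from $y$ to $z$ in the third. Put
\begin{align*}
U&=Q+\hf F,& B&=\Gamma+2Z(I-J),\\
\Lambda&=(I-J)X\Gamma+2\Gamma,& \Psi&=\Gamma X+Z(I+J)+\hf\Gamma .
\end{align*}

Next consider type II, with the odd vertex passing from $x$ to $z$ and with $\varphi$ or $\psi$ on every edge. At each of the four vertices, the two incident edges use either the same copy of the vertex or different copies. This gives $16$ patterns. Two of them vanish, because they join $x$ to $x'$ or $z$ to $z'$. Up to flips, each of the others is a partition $t$. It contributes $8$ times the operator
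$\alpha\mapsto\frac12\sum_g\operatorname{sgn}(g)\,(g\alpha)\,t$,
where $x$ and $y$ are then forgotten. We give a pattern the sign $-$ if it uses different copies at an odd number of vertices. Nine of the patterns give the following operators.
\[
\begin{array}{ccl|ccl|ccl}
+&[xyzw]&\vA\fn\vA & +&[xzw][yz'w']&\vC\fn\vN & +&[xyzw][x'w']&Z\\
-&[xyzww']&\vP\fn\vA & +&[xyz][x'y'w]&\vN\fn\vC & +&[xyzw][y'z']&Z^*\\
-&[xyy'zw]&\vA\fn\vP & +&[xz][x'yz'w]&\Theta & +&[xyzw][y'w']&Q
\end{array}
\]
The other five are
\begin{gather*}
t_1=[xzw][yz'][y'w'],\qquad t_2=[xz][yz'w][x'w'],\qquad t_3=[xyz][y'w'][x'w],\\
t_4=[xz][yz'][x'y'w],\qquad t_5=[xz][yz'][y'w'][x'w].
\end{gather*}
The first four of these have the sign $-$, and $t_5$ has the sign $+$. They act as follows.
{\small
\[
\begin{array}{c|ccccc}
 &t_1&t_2&t_3&t_4&t_5\\ \hline
\vN&\vA&\vS-\vD&\vN&\vN&\vN\\
\vS&\vA&\hf(\vS+\vW-\vD)&\hf(\vT+\vA+\vD)&\hf(\vN+\vS-\vA)&\hf(\vS+\vT+\vD)\\
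\vT&\vC&\vS-\vD&\vA+\vD&\vS+\vA&\vS-\vD\\
\vW&\vC&\vW&\vP+\vD&\vS&\vW\\
\vA&\hf(\vS+\vP+\vD)&\hf(\vS+\vP-\vD)&\hf\vN&\vA&\vA\\
\vC&\hf(\vW+\vP)&\hf(\vW+\vP)&\hf\vT&0&\vC\\
\vP&\vC&\vP&\va&\vA&\vP\\
\vD&\hf(\vW-\vS-\vD)&0&\hf(\vT-\vA-\vD)&\hf(\vS-\vN-\vA)&\hf(\vS-\vT+\vD)
\end{array}
\]}%
Let $\Omega_+$ be the sum of the fourteen operators, and $\Omega_-$ their signed sum. If $xz$ is the only odd edge, the step acts as $8\Omega_+$. If the other three edges are odd, it acts as $8\Omega_-$. Both operators are self-adjoint, by the reflection that interchanges $x$ with $z$ and $y$ with $w$.

\begin{lemma}\label{L:blocks}
Every block of a $K_4$ step with positive links is a nonnegative combination of products of elementary operators and
\[
\Theta,\ U,\ B,\ B^*,\ \Lambda,\ \Lambda^*,\ \Psi,\ \Psi^*,\ \Omega_+,\ \Omega_-.
\]
In a block of type I whose output is odd at $z$, the operators $\Omega_\pm$ and $\Psi^*$ do not occur, and $\Psi$ occurs only in the terms $\Psi$ and $\Psi J$.
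\end{lemma}

\begin{proof}
By linearity we may assume that each edge carries $\varepsilon$, $\kappa$ or an even element. Expand $\varepsilon=\frac12(\varphi+\psi)$ and $\kappa=\frac12(\bar\varphi+\bar\psi)$. In a nonzero term, let $\cS$ be the set of edges with odd elements. By parity, $\cS$ is a path from the odd vertex of the input to the odd vertex of the output. The one exception is type I with $x$ odd at both ends, where $\cS$ is empty or is the triangle $yzw$. There is no post on $\cS$. Posts at the other vertices, except for the inner vertex of type I, only contribute factors $J$.

\smallskip
\noindent\emph{The triangle.} The case $\cS=yzw$ arises only if all three edges of the triangle carry $\varepsilon$ or $\kappa$. We then treat the whole block without expanding these edges. If one of them carries $\kappa$, we contract it, and Lemma \ref{L:sp} gives a nonnegative combination of words. Otherwise we use the $\Delta$-operation of \cite{L}, which is the identity
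\[
\varepsilon_{yw}\varepsilon_{wz}\varepsilon_{yz}=[ywz]+[y'w'z']+\kappa_{yw}\varepsilon_{wz}+\kappa_{wz}\varepsilon_{yz}+\kappa_{yz}\varepsilon_{yw}.
\]
The last three terms are contractions again. The first two, multiplied by an even element on $xw$, give a nonnegative combination of $X$ and $\Theta$. From now on $\cS$ is a path or empty.

\smallskip
\noindent\emph{Degenerate edges.} Call an edge degenerate if, apart from posts, it carries $1$, $\bar\varphi$ or $\bar\psi$. In the first case we delete it. In the other two cases we contract it, at the cost of a factor $2$. This is valid because the edge has an end that is forgotten, and the rest of the term has a definite parity at that end. After series and parallel reductions, the three remaining edges can be processed by edge and move operations. So Lemma \ref{L:sp} gives a nonnegative combination of words, unless the contraction has made two odd edges parallel.

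That happens only in type I, when one edge of $yzw$ carries $\bar\varphi$ and the other two are odd. If the term has a second degenerate edge, we use that edge instead. Otherwise we call the term \emph{exceptional}. Terms of type II without degenerate edges give $\Omega_\pm$.

\smallskip
\noindent\emph{Type I without degenerate edges.} Multiply the three elements at $w$ and forget $w$. If all three are even, the result is a nonnegative combination of $h$ and of elements $\varphi$ between two of $x,y,z$. If the edges to $x$ and $z$ are odd, the result is $2h_{xz}+4\psi_{xz}$, and similarly for the other two pairs. The summands without a hyperedge lead to words. For the hyperedges we use
\[
[xyz]\,\varphi_{yz}=[xyz]+[xyzz']+[xyy'z]+[xyz][y'z'].
\]
The same identity holds for $\psi_{yz}$ with the two middle terms negated. The last term is a contraction of $yz$, together with an edge to $x$. Since posts at odd vertices give zero, the hyperedge times the element on $yz$ acts as follows.
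\[
\begin{array}{c|l}
\cS&\text{operator}\\ \hline
\emptyset&4(\Theta+J\Theta+\Theta J)+2F\\
\{yz\}\text{ or }\{yw,wz\}&4Q+2F=4U\\
\{xw,wy,yz\}&4Z-4ZJ+2\Gamma=2B\\
\{xw,wz\}&4Z+4ZJ+2\Gamma
\end{array}
\]
In the last case we keep the summand $2\psi_{xz}$ that accompanies $h_{xz}$. It adds $4\Gamma X$, and the total is $4\Psi$. Here $y$ is the only vertex that can carry a post. The paths from $y$ to $x$ are reflections of the last two cases, and they give $B^*$ and $\Psi^*$.

\smallskip
\noindent\emph{Exceptional terms.} Suppose that $\cS=\{yw,wz\}$ and that $yz$ carries $\bar\varphi$. Then $(2h_{yz}+4\psi_{yz})\bar\varphi_{yz}$ acts as a nonnegative combination of $F$ and $I$. Suppose next that $\cS=\{xw,wy,yz\}$ and that $wz$ carries $\bar\varphi$. After contracting $wz$, we move $y$ to $z$ along
\[
\psi^2=\varphi+2\bar\varphi-\pi_y\varphi-\pi_z\varphi
\]
and then apply $\Gamma$. As $\Gamma J=0$, this is a positive multiple of $\Gamma(X+2I-XJ)=\Lambda^*$. The reflected term gives $\Lambda$.
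\end{proof}

\subsection*{A second cone}
Define
\[
R=\Lambda^*-2Z(I-J),\qquad \vE=(0,1,1;\,0,1,3,-1,1),\qquad \cK_1=\cK_0+\mathbb R_{\ge0}\,\vE .
\]
Let $\cK_1^*$ be the set of vectors that pair nonnegatively with all of $\cK_1$. By \eqref{eq:form}, every vector with nonnegative coordinates lies in $\cK_1^*$. In particular $\cK_0\subseteq\cK_1^*$.

\begin{lemma}\label{L:K1}
The elementary operators and $\Theta,U,B,B^*,\Lambda,\Lambda^*,R,R^*,\Omega_-$ preserve both $\cK_0$ and $\cK_1$. The operator $\Omega_+$ preserves $\cK_1$.
\end{lemma}

\begin{proof}
For $\Pi$, $\Phi$ and $\Theta$ this follows from $\vN,\vS,\vA,\vC\in\cK_0\subseteq\cK_1^*$. For the other elementary operators we combine Lemma \ref{L:K0} with the fact that the following vectors lie in $\cK_0$:
\begin{gather*}
J\vE=\vW+\vP,\qquad X\vE=4\vN,\qquad Y\vE=(1,0,1;1,0,2,0,0),\\
F\vE=(0,2,2;0,1,3,3,1),\qquad \Gamma\vE=(0,0,0;0,1,3,3,1).
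\end{gather*}

Next,
\[
U\xi=\Big(0,\ \tau+\omega,\ 2\tau+\omega+\gamma;\ 0,\ n+\tfrac s2,\ 2n+s+\tfrac{a+c+d}2,\ c+\tfrac{s+a+d}2,\ \tfrac{a+c+d}2\Big).
\]
For $\xi\in\cK_0$ this vector has $n=0$ and $d\le a$. Moreover $\sigma(U\xi)=\frac12\rho+s$ and $\delta(U\xi)=\frac12(\rho+\rho'+c)+2\gamma$. So $U\xi\in\cK_0$. Also $U\vE=(0,1,2;0,\frac12,\frac52,\frac32,\frac32)\in\cK_0$.

The seven operators in the next table vanish on $\vT,\vW,\vP$ and take values in the kernel of $J$. Since $\eta\ge0$ on $\cK_0$, every vector of $\cK_1$ is, modulo $\vT,\vW,\vP$, a nonnegative combination of the seven vectors on the left. The entries are the coordinates $n,s,a,c,d$ of their images.
{\footnotesize
\[
\begin{array}{c|ccccccc}
 &B&B^*&\Lambda&\Lambda^*&R&R^*&2\Omega_-\\ \hline
\vn&0,0,2,0,2&0,0,4,0,2&2,0,6,0,4&0,0,4,0,4&0,0,4,0,4&2,0,4,0,4&0,0,6,2,4\\
\vs&0,0,1,1,1&0,0,2,1,1&0,1,3,2,2&0,0,2,1,3&0,0,1,1,3&0,1,1,2,2&0,1,4,2,3\\
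\va&0,0,1,1,1&0,1,1,1,0&1,1,2,2,0&0,0,3,1,2&0,0,3,1,1&1,0,2,2,0&0,0,5,2,2\\
\vc&0,0,1,2,1&0,1,1,2,0&0,2,2,4,0&0,0,1,6,1&0,0,0,6,0&0,1,1,4,0&1,2,5,4,2\\
\vc+\vd&0,1,3,3,1&0,2,2,3,0&1,4,3,6,0&0,2,3,10,1&0,2,0,10,0&1,3,1,6,0&3,3,9,4,5\\
\va+2\vd&0,2,5,3,1&0,3,3,3,0&3,5,4,6,0&0,4,7,9,2&0,4,3,9,1&3,4,2,6,0&4,2,13,2,8\\
\vE&0,1,5,3,3&0,3,5,3,1&4,4,8,6,2&0,2,12,2,8&0,2,10,2,6&4,2,6,6,2&1,0,18,4,10
\end{array}
\]}%
Every entry satisfies $s\le c$, $a\le c+2d$, $d\le2a+c$, $2n+2s\le a+2c+d$ and $2n\le s+a+d$. So every entry lies in $\cK_0$.

Finally, adding the fourteen operators shows that $\Omega_+\xi$ has the coordinates
\begin{align*}
\tau^+&=4n+2s+a+c,& s^+&=4\tau+2\omega-2n+\hf s+2a+c+\hf d,\\
\omega^+&=4\tau+4\omega-2n-s+2a+2c+d,& a^+&=6\tau+2\omega+4\gamma+n+4s+\hf a+\tfrac52c+4d,\\
\gamma^+&=8\tau+4\omega+4\gamma+2s+a+3c+4d,& c^+&=2\tau+2\omega+2\gamma-n-s-a+2c+2d,\\
n^+&=4n+s+a+\hf c,& d^+&=2\omega-\hf s+a+c-\hf d.
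\end{align*}
Thus $\Omega_+\vE=(4,8,14;\frac72,8,13,0,3)\in\cK_0$. Let $\xi\in\cK_0$ and $\lambda=\max(0,-c^+)$. We show that $\Omega_+\xi-\lambda\vE\in\cK_0$. The identities
\[
c^++n=2\tau+\sigma+\delta,\qquad c^++a-\hf d=\hf(\rho+\delta+c)+\gamma
\]
give $\lambda\le\min(n,a,\frac12\eta)$. Furthermore $\gamma^+\ge\frac12\eta$, and
\begin{gather*}
d^+=\hf(\sigma+\eta)+\omega,\qquad s^+=d^++\rho',\qquad \omega^+=d^++\hf(\rho+\rho'+d),\\
a^+=2\delta+6\tau+2\omega+n+4s+\tfrac52a+\hf c .
\end{gather*}
Hence $\lambda\le d^+$, and $a^+-3\lambda\ge2\omega+\frac12(a+c)\ge\frac12d^+$. It follows that $\Omega_+\xi-\lambda\vE$ has nonnegative coordinates and $\eta\ge0$. Its value of $\sigma$ is at least $2\omega^+-s^+-\lambda\ge\rho+d\ge0$. Its value of $\delta$ is at least $2\gamma^+-a^+\ge\frac12\rho\ge0$. Since $n^+\le\tau^+$, it lies in $\cK_0$.
\end{proof}

\begin{lemma}\label{L:collapse}
Collapsing a $K_4$ with positive links onto one of its edges gives a positive link.
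\end{lemma}

\begin{proof}
Let the edge be $xz$, and let the other vertices be $y$ and $w$. By Lemma \ref{L:sp} we may ignore the link on $xz$ itself. Let $\alpha\psi+\beta\bar\psi$ be the odd part of the collapsed link. Start at $\{x,y\}$ with the state $\vN$, odd at $x$. Apply the link on $xy$, and then the step of type I. The component of the result that is odd at $z$ is
\[
(\alpha\Gamma+2\beta\Pi)\vN=2\alpha(\va+\vd)+2\beta\vc .
\]
Before the step both components lie in $\cK_0$. By its definition, $\Psi$ maps $\cK_0$ to vectors with nonnegative coordinates. So by Lemmas \ref{L:blocks} and \ref{L:K1} the displayed vector has nonnegative coordinates, that is, $\alpha,\beta\ge0$.
\end{proof}

\subsection*{A third cone}
It remains to deal with $\Psi$, which does not preserve $\cK_1$. Indeed $\Psi\vP=4\va+2\vc$ has $\delta<0$. Let $\cK_2$ be the convex cone of all $\xi$ that have a \emph{witness}, meaning a vector $\zeta$ with
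\begin{equation}\label{eq:witness}
\zeta\in\cK_1,\qquad \xi+\zeta\in\cK_1,\qquad \xi-\zeta\in\cK_1^*,\qquad 3\zeta-\xi\in\cK_1^* .
\end{equation}
A vector of $\cK_0$ is its own witness. For $\xi\in\cK_2$ we have
\begin{equation}\label{eq:pos}
\ip\vN\xi=\ip\vN\zeta+\ip\vN{\xi-\zeta}\ge0 .
\end{equation}
The family of operators in Lemma \ref{L:K1} is closed under adjoints. Hence its members preserve $\cK_1^*$ as well as $\cK_1$, and therefore they preserve $\cK_2$.

\begin{lemma}\label{L:K2}
The operators $\Psi$ and $\Psi^*$ preserve $\cK_2$.
\end{lemma}

\begin{proof}
Put $M=\frac12\Psi J=\frac12\Gamma XJ+ZJ$. From $XJX=2X$ and $ZJX=2Z$ we get $MX=\Gamma X+2Z$, and then
\[
4\Psi=3MX+2M+R .
\]
So it is enough to show that $M$ and $M^*$ preserve $\cK_2$.

Write $(\tau,\omega,\gamma)$ for $\tau\vT+\omega\vW+\gamma\vP$, and $\tr{a,c,d}$ for $a\va+c\vc+d\vd$. Then
\[
M\vT=\tr{3,0,3},\qquad M\vW=\tr{0,1,2},\qquad M\vP=\tr{2,1,0}.
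\]
All memberships below are checked with the following criteria, which come from the definition of $\cK_0$ and from \eqref{eq:form}.
\begin{itemize}
\item The vector $(\tau,\omega,\gamma)$ lies in $\cK_0$ if its entries are nonnegative. It lies in $\cK_1^*$ if $\tau+\omega+\gamma$, $\tau+\omega$ and $\tau+\gamma$ are nonnegative.
\item The vector $\tr{a,c,d}$ lies in $\cK_0$ if its entries are nonnegative, $a\le c+2d$ and $d\le2a+c$. It lies in $\cK_1^*$ if $a+c$, $c+d$, $c+2d$ and $a+c+d$ are nonnegative.
\end{itemize}
Let $\cL$ be the cone of vectors $(\tau,\omega,\gamma)$ on which the six forms
\[
\tau+\omega+3\gamma,\quad \tau+3\omega+\gamma,\quad \tau+2\gamma,\quad \tau+2\omega,\quad 2\tau+\gamma,\quad 2\tau+\omega
\]
are nonnegative.

\smallskip
\noindent\textbf{Claim 1:} $J\cK_2\subseteq\cL$.

Let $\xi$ have the witness $\zeta$. The coordinates $\tau,\omega,\gamma$ are nonnegative on $\zeta$ and on $\xi+\zeta$. Each of the forms $\ell=\tau+\omega+\gamma$, $\tau+\omega$, $\tau+\gamma$ is the pairing with a vector of $\cK_0$, so it satisfies $\ell(\zeta)\le\ell(\xi)\le3\ell(\zeta)$. Therefore both $-\gamma(\xi)$ and $-\tau(\xi)$ are at most $(\tau+\gamma)(\zeta)\le(\tau+\gamma)(\xi)$. Also
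\[
-\gamma(\xi)\le(\tau+\omega+\gamma)(\zeta)-(\tau+\omega)(\zeta)\le(\tau+\omega+\gamma)(\xi)-\tfrac13(\tau+\omega)(\xi).
\]
These are three of the six inequalities. The others follow by interchanging $\omega$ and $\gamma$.

\smallskip
\noindent\textbf{Claim 2:} $\cL\subseteq\cK_2$ and $M\cL\subseteq\cK_2$.

The cone $\cL$ is a cone over a hexagon. The table lists its six extreme rays $\xi$, their images, and witnesses for both.
\[
\begin{array}{cc|cc}
\xi&\text{witness}&M\xi&\text{witness}\\ \hline
(0,1,0)&\xi&\tr{0,1,2}&\tr{1,0,1}\\
(2,1,-1)&(0,1,1)&\tr{4,0,8}&M\xi\\
(4,-1,-1)&(0,1,1)&\tr{10,-2,10}&\tr{6,2,6}\\
(2,-1,1)&(0,1,1)&\tr{8,0,4}&M\xi\\
(0,0,1)&\xi&\tr{2,1,0}&\tr{0,1,0}\\
(-1,2,2)&(1,0,0)&\tr{1,4,1}&M\xi
\end{array}
\]

\noindent\textbf{Claim 3:} $M^*\cK_2\subseteq\cL$.

Since $M^*=JM^*$, we must show that $\ip{Mf}\xi\ge0$ whenever $\xi\in\cK_2$ and $\fn f$ is one of the six forms defining $\cL$. In each row of the next table we have $\mu\in\cK_0$, $Mf+\mu\in\cK_0$ and $2Mf-\mu\in\cK_1^*$.
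\[
\begin{array}{c|ccc}
\fn f&f&Mf&\mu\\ \hline
\tau+\omega+3\gamma&(3,0,-2)&\tr{5,-2,9}&\tr{0,2,0}\\
\tau+3\omega+\gamma&(3,-2,0)&\tr{9,-2,5}&\tr{0,2,0}\\
\tau+2\gamma&(1,1,-1)&\tr{1,0,5}&\tr{2,0,1}\\
\tau+2\omega&(1,-1,1)&\tr{5,0,1}&\tr{1,0,2}\\
2\tau+\gamma&(-1,2,1)&\tr{-1,3,1}&\tr{1,1,0}\\
2\tau+\omega&(-1,1,2)&\tr{1,3,-1}&\tr{1,0,1}
\end{array}
\]
If $\zeta$ is a witness for $\xi$, then \eqref{eq:witness} gives
\[
4\ip{Mf}\xi=\ip{2Mf-\mu}{\xi+\zeta}+\ip\mu{3\zeta-\xi}+2\ip{Mf+\mu}{\xi-\zeta}\ge0 .
\]

The three claims give $M\cK_2=MJ\cK_2\subseteq M\cL\subseteq\cK_2$ and $M^*\cK_2\subseteq\cL\subseteq\cK_2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
We work in $E^{\rm link}$ and may assume that $G$ is a clique tree. By Lemmas \ref{L:sp} and \ref{L:collapse} it reduces to a chain with positive links. By Lemmas \ref{L:blocks}, \ref{L:K1} and \ref{L:K2}, every block of every edge operation and every step preserves $\cK_2$. The initial state $\vN$ lies in $\cK_2$, and hence so do both components of the final state. Now \eqref{eq:diff} and \eqref{eq:pos} give \eqref{eq:BBC}.
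\end{proof}

\section{Counterexamples}\label{S:Counter}

The form \eqref{eq:form} is indefinite, since $\ip{\vT-\vP}{\vT-\vP}=-1$. We will build a graph whose state is close to a multiple of $\vT-\vP$ and glue it to its mirror image. The use of three posts attached along a path comes from Hollom's example \cite{Ho}. The use of fans in place of hyperedges, and of pendant edges in place of posts, is due to Gladkov, Pak and Zimin \cite{GPZ}. Our posts are attached in a different order, and one of them has degree two.

Let $j,k\ge1$. Take a path $b^1,\dots,b^{j+k}$, a vertex $t$ adjacent to all its vertices, and a vertex $r$ adjacent to $b^j$. Write $u=b^1$, $m=b^j$ and $y=b^{j+k}$. Let $G_{j,k}$ be the union of two copies of this graph, identified at $y$ and at $r$, and let $v$ be the second copy of $u$. Let $T$ consist of $r$ and the two copies of $t$. We call the path $G_{j,k}\setminus T$ the \emph{rim}, and the edges at $T$ \emph{spokes}.

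\begin{lemma}\label{L:fan}
Put posts at $T$ and let $0<\theta\le1$. Suppose that the odd part of each rim link is a positive multiple of $\psi$. Suppose that each spoke link, multiplied by the post at its end in $T$, is a positive multiple of that post times $(1-\theta)+\frac\theta2\varphi$, plus partitions that join the two copies of its rim end. Then $P(u_0\leftrightarrow v_0)-P(u_0\leftrightarrow v_1)$ is a positive multiple of $\ip\xi\xi$, where
\[
\xi=\theta^3jk\,(\vT-\vP)+O(j+k).
\]
If $\theta=1$, then $\xi=jk\,\vT+(j+1)\vW+(j+2k+1-jk)\vP$.
\end{lemma}

\begin{proof}
Odd edges cannot meet posts. So in every nonzero term all rim edges are odd and all spokes are even, and partitions that join the two copies of a rim vertex contribute nothing. We compute the state of the first half, ignoring positive factors.

At $\{u,t\}$ the state is $J\vN=\vT$. A spoke acts as $(1-\theta)I+\frac\theta2F$ and a rim edge as $Y$. After $j$ spokes, the state at $\{m,t\}$ is
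\[
\xi_1=(1-\theta)\vT+\theta\vW+j\theta\,\vP .
\]

Now consider the rim from $m$ to a later vertex $b$, together with the spokes at its interior vertices. Put $h'=\sum_{i,l}(-1)^{i+l}[m_ib_l\,tt']$. Adding a spoke at $b$ and the next rim edge, and then forgetting $b$, turns $\psi+\beta h'$ into $2(\psi+(\beta+\theta)h')$. Hence the part from $m$ to $y$ is $\psi+(k-1)\theta h'$. The spoke at $y$ leaves $h'$ unchanged, and $h'$ acts as $2Z$. So the state at $\{y,m\}$ is
\[
\xi_2=\hf\Gamma\big((1-\theta)\Phi+\theta X\big)\xi_1+(k-1)\theta Z\xi_1=\theta^2jk\,\va+O(j+k).
\]
Moving $m$ to $r$ gives the state $\xi=J\big((1-\theta)\Phi+\theta X\big)\xi_2$ at $\{y,r\}$. The first formula follows from $\Phi\va=0$ and $JX\va=\vT-\vP$. For $\theta=1$ we get $\xi_2=jk\,\va+(j+1)\vc+k\,\vd$, and the second formula follows from \eqref{eq:ops}. The other half of the graph is the mirror image of this one, so the difference of probabilities is a positive multiple of $\ip\xi\xi$.
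\end{proof}

For $\theta=1$ we obtain
\begin{equation}\label{eq:Q}
\ip\xi\xi=(2j+2k+2)^2-(j+1)^2-(jk-j-2k-1)^2 .
\end{equation}
This is $-45$ for $(j,k)=(59,3)$ and $-100$ for $(j,k)=(9,6)$. The model $E_3^T$ satisfies the hypotheses of the lemma with $\theta=1$. So $BBC_3^T$ already fails for $G_{9,6}$, which has $32$ vertices.

\begin{proof}[Proof of Theorem \ref{T:counter}]
Fix $0<p<1$. We first work in $E_1^p$ with the three vertical edges at $T$ forced to be present. The vertical edge at a rim vertex only contributes the factor $1-p$.

Replace each rim edge by a path of length $\ell$. By the formulas in Lemma \ref{L:sp}, the odd part of the resulting link is a positive multiple of $(1-p^\ell)\psi+p^\ell\bar\psi$. After normalization this tends to $\psi$. The difference of probabilities is multilinear in the links. So if $\ip\xi\xi<0$ in Lemma \ref{L:fan}, the difference is negative for large $\ell$.

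For (b), let the spokes be single edges. They satisfy the hypothesis of the lemma with $\theta=p$. For $j=k$ large we have $\ip\xi\xi=-p^6k^4+O(k^3)<0$. Deleting one edge at $r$ leaves two fans with subdivided rims and a common vertex, and one pendant edge. This graph is outerplanar. The whole graph is planar, since $r$ can be drawn on the other side of the rim.

For (a), take $(j,k)=(59,3)$ and replace each spoke by $\ell'$ parallel paths of length two. Consider one such path, from a rim vertex $b$ to a post. Let $q_0>0$ be the probability that it joins $b_0$ and $b_1$ neither to the post nor to each other. Let $q_1>0$ be the probability that it joins $b_0$, but not $b_1$, to the post. The new spoke satisfies the hypothesis of the lemma with
\[
\theta=1-\Big(\frac{q_0}{q_0+q_1}\Big)^{\ell'} .
\]
This tends to $1$, so by \eqref{eq:Q} we have $\ip\xi\xi<0$ for large $\ell'$.

Split the resulting planar graph along $\{m,t\}$, along $\{m,y\}$, along their mirror images, and along the ends of each replaced edge. Add an edge on each of these cutsets. The pieces are series-parallel graphs and two copies of $W_4$. The first copy has the hub $t$ and the cycle $m,b^{j+1},b^{j+2},y$, and the second is its mirror image. Every $3$-connected minor of the graph is a minor of one of the pieces, so it is $K_4$ or $W_4$. The decomposition also shows that the treewidth is three.

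It remains to stop forcing the vertical edges at $T$. Attach $\ell''$ pendant edges to each vertex of $T$. Their only effect is to join the two copies of that vertex, which they fail to do with probability $(1-p^3)^{\ell''}$. As $\ell''\to\infty$, the connection probabilities in $E_1^p$ tend to those considered above, so the strict inequality survives. Pendant edges change none of the properties in (a) and (b).
\end{proof}

\end{document}
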